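\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\dx}{\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{The product law at shocks and its first correction\\ in last passage percolation with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

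\begin{document}
\maketitle
\sloppy

\begin{abstract}
At a shock, the last passage time is the maximum of two passage times with a common endpoint. Ferrari and Nejjar showed that its limit law is a product, provided that slow decorrelation and a no-crossing property hold. We prove the product form at every shock, for all nonnegative i.i.d.\ weights with more than four moments. We assume neither of these properties, nor anything about fluctuation exponents or curvature. If all moments are finite, we also find the first correction. The covariance of the two unscaled passage times converges to a constant $\kappa\in(0,\infty)$. If they have limit laws $G_1,G_2$ on the scale $t^{1/3}$, the defect in the product formula is $\kappa\, t^{-2/3}\,\dx G_1\dx G_2$ to leading order. This holds weakly in general and pointwise for log-concave weights. For TASEP, $\kappa$ is the inverse square of the density jump.
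\end{abstract}

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP), a shock forms when a region of low density runs into a region of high density. The time at which a particle reaches a given site is a last passage time. Near the shock it has the form $\max\{L_1,L_2\}$, where $L_1$ and $L_2$ are passage times along the two characteristics that meet there. If the initial condition is deterministic, the law of this maximum describes the fluctuations which the dynamics creates at the shock.

Ferrari and Nejjar \cite[Theorem 2.1]{FN15} proved that in last passage percolation (LPP) the rescaled maximum has limiting distribution function $G_1G_2$, under three assumptions:
\begin{itemize}
\item[(FN1)] $(L_i-\mu t)/t^{1/3}$ has a limit law $G_i$, for $i=1,2$;
\item[(FN2)] two further limit theorems hold, which give slow decorrelation \cite{CFP12} along one characteristic;
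\item[(FN3)] the maximizing paths stay off a given line until they are within distance $t^\beta$ of the endpoint, for a suitable $\beta<1$.
\end{itemize}
They verified these in three models with exponential weights. Nejjar \cite[Theorem 2.8]{Ne18} gave a simpler criterion with error bounds, again under three assumptions of this kind, and treated shocks between any two constant densities. Other developments concern soft shocks \cite{QR20}, second class particles \cite{FGN19,BF22,FN24} and two-species systems \cite{FG25}. All of these rely on fluctuation estimates from exactly solvable models. To our knowledge, the product law was not known in any non-solvable LPP model, and the exact size of its error was not known for the TASEP shock between constant densities.

We answer both questions. Theorem~\ref{ThmMain} states that for general i.i.d.\ weights the passage times along any number of merging characteristics are asymptotically independent. The only assumption on the geometry is that there is a shock, meaning that the macroscopic slopes differ. Thus (FN2) and (FN3) can be dropped, and (FN1) is needed only to name the limit. Theorem~\ref{ThmRate} bounds the error from both sides, uniformly in the boundary conditions. Theorem~\ref{ThmCorr} gives its exact asymptotics. For TASEP with densities $\rho_+<\rho_-$ it reads
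\begin{equation}\label{eqIntro}
\Pb(\max\{L_1,L_2\}\le\tau)=\Pb(L_1\le\tau)\,\Pb(L_2\le\tau)+\frac{G_1'(s)G_2'(s)+o(1)}{(\rho_--\rho_+)^2\,t^{2/3}},
\end{equation}
where $\tau=\mu t+st^{1/3}$. The closest earlier formula is the expansion $F_2(s_1)F_2(s_2)+F_2'(s_1)F_2'(s_2)u^{-2}+\cdots$ of the two-point law of the Airy$_2$ process at large distance $u$ \cite{AvM05,Wi04}.

The reason for the decoupling is that the two maximizers interact only within distance $\Or(1)$ of their common endpoint. A geodesic of intermediate slope runs between them and confines them to disjoint cones. Hence the two passage times share only a bounded amount of randomness, while the fluctuations of at least one of them diverge. Intermediate slopes exist because the shape function is differentiable. This was proved recently by Janjigian, Rassoul-Agha and Sepp\"al\"ainen in the preprint \cite{JRS26}, which adapts an argument of OpenAI for first passage percolation. We also use the geodesics and Busemann functions of Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GRS17}. The quantitative results rest on Proposition~\ref{PropTail}, which shows that the interaction radius has all moments, without any curvature assumption.

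Two things are not proved here. We do not establish (FN1) for general weights, which is the KPZ universality conjecture. Also, for general weights our upper bound on the error in the supremum norm matches the lower bound only up to an arbitrarily small power. We remove this loss under a mild regularity condition, and there is no loss in the $L^1$ norm.

\subsubsection*{Outline}
Section~\ref{sectResults} contains the model and the results. Theorem~\ref{ThmMain} is proved in Section~\ref{sectMain}. Section~\ref{sectLPP} provides deviation and no-crossing estimates and checks our assumptions in the applications. The estimates are used in Section~\ref{sectRate} to analyze the error. The constant in \eqref{eqIntro} is computed in Section~\ref{sectKappa}.

\section{Models and main results}\label{sectResults}

\subsection{Last passage percolation with general weights}

Throughout, the weights $\omega_v$, $v\in\Z^2$, are i.i.d., nonnegative and not constant, and $\E\,\omega_0^q<\infty$ for some $q>4$. For $u\le x$, let $T(u,x)$ be the largest total weight of an up-right path from $u$ to $x$, the weight at $x$ being left out. Put $T(x)=T(0,x)$. A path is a \emph{geodesic} if each of its finite segments attains this maximum.

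The \emph{level} of $x$ is $|x|=x\cdot(e_1+e_2)$. The \emph{direction} of $x\in\R_+^2\setminus\{0\}$ is $\theta(x)=x\cdot e_1/|x|$, and ``to the right'' means at larger $\theta$. We use the following known facts.
\begin{itemize}
\item[(F1)] \cite[Theorems 2.4 and 5.1]{Ma04} There is a continuous, concave, symmetric, $1$-homogeneous function $g$ on $\R^2_+$ such that $\max_{|x|=n}|T(x)-g(x)|=o(n)$ a.s. As $s\downarrow0$, $g(1,s)=\E\,\omega_0+2\sqrt{s\Var\omega_0}+o(\sqrt s)$.
\item[(F2)] \cite[Theorem 2.1]{JRS26} The function $g$ is differentiable in the open quadrant.
\end{itemize}
Put $\gamma(\theta)=g(\theta,1-\theta)$ and $p(\theta)=-\gamma'(\theta)$. Then $p$ is a continuous nondecreasing map of $(0,1)$ onto $\R$. We set $p(0)=-\infty$, $p(1)=+\infty$, and call $p(x)=p(\theta(x))$ the \emph{slope} of $x$. It equals $\partial_2g(x)-\partial_1g(x)$, so it is the macroscopic gradient carried by a characteristic of direction $x$.

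By (F2), the regularity hypotheses of \cite[Theorems 2.2(i) and 2.3]{GRS17} always hold. For each fixed $\bar p\in\R$, these theorems give the following almost surely.
\begin{itemize}
\item[(F3)] Among the semi-infinite geodesics $(\Gamma_n)$ from $0$ with $p(\Gamma_n)\to\bar p$, there are a leftmost and a rightmost one.
\item[(F4)] There are random variables $B^{\bar p}(u,u')$ such that $T(u,y_n)-T(u',y_n)\to B^{\bar p}(u,u')$ for all $u,u'\in\Z^2$ and all sequences $y_n\in\Z^2_+$ with $|y_n|\to\infty$ and $p(y_n)\to\bar p$.
\end{itemize}

We reflect the picture of \cite{FN15}, so that the common endpoint becomes the origin. A \emph{boundary condition} consists of a finite nonempty deterministic set $A\subset\Z_+^2\setminus\{0\}$ and a possibly random function $h:A\to\R$. Its \emph{depth} is $\min_{x\in A}|x|$. Given boundary conditions $(A_i,h_i)$, $1\le i\le k$, with $\omega,h_1,\dots,h_k$ independent, define
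\begin{equation}\label{eqL}
L_i=\max_{x\in A_i}\{T(x)+\omega_x+h_i(x)\}.
\end{equation}
The choice $h_i=0$ gives point-to-point and point-to-curve problems. A random $h_i$ can encode a different environment beyond $A_i$, such as the region of slow particles in \cite{FN15}.

Now let the boundary conditions depend on a parameter $t\to\infty$. Our assumption says that the origin is at a shock.

\begin{assumption}\label{AssA}
The depths tend to infinity, and there are distinct real numbers $p_1,\dots,p_k$ such that, for all $i$ and all $\delta>0$,
\begin{equation}\label{eqAssA}
\Pb\big(\text{the maximum in \eqref{eqL} is attained at some $x$ with }|p(x)-p_i|>\delta\big)\to0.
\end{equation}
\end{assumption}

This is a statement at the level of the law of large numbers. In applications it follows from (F1).

\begin{thm}\label{ThmMain}
Under Assumption~\ref{AssA},
\begin{equation}
\lim_{t\to\infty}\ \sup_{s_1,\dots,s_k\in\R}\bigg|\Pb(L_1\le s_1,\dots,L_k\le s_k)-\prod_{i=1}^k\Pb(L_i\le s_i)\bigg|=0.
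\end{equation}
In particular, if $\Pb(L_i\le\mu t+st^{1/3})\to G_i(s)$ for each $i$, then $\Pb(\max_iL_i\le\mu t+st^{1/3})\to G_1(s)\cdots G_k(s)$. The same holds with any other centering and scale.
\end{thm}

To study the error we take $k=2$. Bounds for general $k$ then follow from \eqref{eqNewman} below. Define
\begin{equation}
\begin{aligned}
H(s_1,s_2)&=\Pb(L_1\le s_1,L_2\le s_2)-\Pb(L_1\le s_1)\Pb(L_2\le s_2),\\
Q_i&=\sup_s\Pb(s\le L_i\le s+1).
\end{aligned}
\end{equation}
For real $a<b$, call a pair of boundary conditions \emph{$(a,b)$-separated} if $p\le a$ on $A_1$ and $p\ge b$ on $A_2$.

\begin{thm}\label{ThmRate}
Suppose that $\omega_0$ has all moments. Let $a<b$ and $\e\in(0,1)$. There are $c,C>0$ such that, for every $(a,b)$-separated pair with square integrable $h_1,h_2$,
\begin{gather}
\Var\omega_0\le\iint H(s_1,s_2)\,\dx s_1\dx s_2=\Cov(L_1,L_2)\le C,\label{eqL1}\\
c\,Q_1Q_2\le\sup_{s_1,s_2}H(s_1,s_2)\le C(Q_1Q_2)^{1-\e}.\label{eqSup}
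\end{gather}
One can take $\e=0$ if, for some $\alpha,C'>0$ and all $\theta\neq\theta'$ in $p^{-1}([a,b])$,
\begin{equation}\label{eqLogH}
|p(\theta)-p(\theta')|\le C'\big|\ln|\theta-\theta'|\big|^{-\alpha}.
\end{equation}
\end{thm}

Condition \eqref{eqLogH} holds for exponential and geometric weights, where $p$ is smooth. Under (FN1) we have $Q_i\ge ct^{-1/3}$, so the error is never of smaller order than $t^{-2/3}$.

For the exact asymptotics we need a quantitative form of Assumption~\ref{AssA}. We write $\Or(t^{-\infty})$ for a quantity which is $\Or(t^{-K})$ for every $K$.

\begin{assumption}\label{AssB}
The weights have all moments. Assumption~\ref{AssA} holds with $k=2$, and the probabilities in \eqref{eqAssA} are $\Or(t^{-\infty})$. For some $c,C>0$ and all large $t$, we have $t^c\le|x|\le t^C$ on $A_i$ and $\E\max_{A_i}h_i^4\le t^C$.
\end{assumption}

\begin{thm}\label{ThmCorr}
Let Assumption~\ref{AssB} hold. There is a constant $\kappa\in[\Var\omega_0,\infty)$, depending only on $p_1,p_2$ and the law of the weights, with the following properties.
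\begin{itemize}
\item[(a)] $\Cov(L_1,L_2)\to\kappa$.
\item[(b)] Suppose that for some $\chi>0$ and some centerings $\mu_i(t)$, the variables $X_i=(L_i-\mu_i(t))/t^\chi$ converge in law, with limiting distribution functions $G_i$. Put
\[
H_t(s_1,s_2)=\Pb(X_1\le s_1,X_2\le s_2)-\Pb(X_1\le s_1)\Pb(X_2\le s_2).
\]
Then the measures $t^{2\chi}H_t(s_1,s_2)\,\dx s_1\dx s_2$ converge weakly to $\kappa\,\dx G_1(s_1)\dx G_2(s_2)$.
\item[(c)] In the setting of (b), suppose that $\omega_0$ has a log-concave density. Suppose also that each $h_i$ is deterministic or, more generally, that its values are convex functions of a random vector with log-concave density. If $G_i$ is positive and differentiable at $s_i$ for $i=1,2$, then
\begin{equation}
\lim_{t\to\infty}t^{2\chi}H_t(s_1,s_2)=\kappa\,G_1'(s_1)G_2'(s_2).
\end{equation}
\item[(d)] For exponential weights of mean one, $\kappa=(\rho_1-\rho_2)^{-2}$, where the density $\rho_i\in(0,1)$ is defined by $p_i=\frac1{\rho_i}-\frac1{1-\rho_i}$.
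\end{itemize}
\end{thm}

\begin{remark}
One cannot replace distinct slopes by distinct directions in Assumption~\ref{AssA}. Let $\omega_0\le1$, and let the sites of weight $1$ form a supercritical oriented percolation. In a direction inside the percolation cone, $\Pb(T(x)+\omega_x=|x|+1)$ stays bounded away from zero \cite{Du84}. For two such point-to-point problems $Q_1Q_2$ does not tend to zero. The proof of the lower bound in \eqref{eqSup} does not use separation, so the product law fails.
\end{remark}

\subsection{Application to exclusion processes}

Consider particles on $\Z$, labelled from right to left. Once particle $n$ is at site $m-n-1$ and site $m-n$ is empty, it waits for a time $\omega_{(m,n)}$ and then jumps. Exponential weights of mean one give TASEP. Fix $0<\rho_+<\rho_-<1$ and start from
\[
x_n(0)=-\lfloor n/\rho_+\rfloor\quad(n>0),\qquad x_n(0)=-\lfloor n/\rho_-\rfloor\quad(n\le0).
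\]
The first jump of particle $n$ corresponds to the site $(n+x_n(0)+1,n)$. Let $\mathcal L^+$ and $\mathcal L^-$ be the sets of these sites for $n>0$ and for $n\le0$. For $E=(m,n)$ with $m,n\geq1$, particle $n$ reaches $m-n$ at time $\max\{L_+,L_-\}$. Here $L_\pm$ is the last passage time from $\mathcal L^\pm$ to $E$, both ends included. After the reflection $y\mapsto E-y$, it is given by \eqref{eqL} with $A_\pm=(E-\mathcal L^\pm)\cap\Z^2_+$ and $h_\pm=0$.

Let $\ell_\pm$ be the smallest multiple of the linear form $x\mapsto(\rho_\pm,1-\rho_\pm)\cdot x$ that dominates $g$. The \emph{shock direction} is the vector $\zeta$ with $\ell_+(\zeta)=\ell_-(\zeta)=1$.

\begin{cor}[General waiting times]\label{CorGeneral}
Let $E=t\zeta+o(t)$. Then $L_+,L_-$ satisfy Assumption~\ref{AssA}, and therefore
\[
\sup_\tau\big|\Pb(\max\{L_+,L_-\}\le\tau)-\Pb(L_+\le\tau)\Pb(L_-\le\tau)\big|\to0.
\]
If the waiting times have all moments, then Assumption~\ref{AssB} holds as well.
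\end{cor}

\begin{cor}[TASEP at the $F_1$--$F_1$ shock]\label{CorTASEP}
For TASEP, let $E=(\lfloor(1-\rho_+)(1-\rho_-)t\rfloor,\lfloor\rho_+\rho_-t\rfloor)$ and $\tau=t+st^{1/3}$. Put $G_\pm(s)=F_1\big((4\rho_\pm(1-\rho_\pm))^{1/3}s\big)$, where $F_1$ is the GOE Tracy--Widom distribution function. Then, for every $s\in\R$,
\[
\lim_{t\to\infty}t^{2/3}\Big(\Pb(\max\{L_+,L_-\}\le\tau)-\Pb(L_+\le\tau)\Pb(L_-\le\tau)\Big)=\frac{G_+'(s)G_-'(s)}{(\rho_--\rho_+)^2}.
\]
\end{cor}

\section{Proof of Theorem~\ref{ThmMain}}\label{sectMain}

For $a<b$, let $R_{a,b}$ be the supremum of the levels of the points $y\neq0$ that lie on a geodesic from $0$ to some $x$, where
\begin{equation}\label{eqWrong}
p(x)\le a,\ p(y)\ge b\qquad\text{or}\qquad p(x)\ge b,\ p(y)\le a.
\end{equation}
We set $R_{a,b}=0$ if there is no such point.

\begin{lem}\label{LemFinite}
$R_{a,b}<\infty$ almost surely.
\end{lem}
\begin{proof}
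Let $\Gamma$ be the rightmost geodesic in (F3) for $\bar p=(a+b)/2$. From some level $r_0$ on, we have $a<p(\Gamma_n)<b$. Suppose that a geodesic $\pi$ from $0$ to $x$ passes through $y$, with $|y|\ge r_0$, $p(y)\ge b$ and $p(x)\le a$. Then $\pi$ is strictly to the right of $\Gamma$ at $y$ and strictly to its left at $x$, so the two paths meet in between. Follow $\pi$ up to a meeting point and $\Gamma$ afterwards. This is a geodesic as in (F3) which passes through $y$, contradicting the choice of $\Gamma$. For the other case in \eqref{eqWrong}, use the leftmost geodesic.
\end{proof}

Let $\F_r$ be generated by the weights $\omega_v$ with $v\in\Z_+^2$ and $|v|\le r$. Let $S_r$ be their sum, and put $\Sigma_r=1+S_r+2\E S_r$. We drop the index $i$ when we consider a single boundary condition.

\begin{lem}\label{LemCond}
For every $s\in\R$ and every $\F_r$-measurable $u\ge0$,
\begin{gather}
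\Pb(|L-s|\le u\mid\F_r)\le4(u+\Sigma_r)Q,\label{eqCond1}\\
\E\big|\Pb(L\le s\mid\F_r)-\Pb(L\le s)\big|\le C(1+r)^2Q,\label{eqCond2}
\end{gather}
where $C$ depends only on the law of the weights.
\end{lem}
\begin{proof}
Resample the weights that generate $\F_r$, and let $L',S_r'$ be the new values of $L,S_r$. Then $L'$ is independent of $\F_r$, and $|L-L'|\le S_r+S_r'$. The event $\{S_r'\le2\E S_r\}$ has probability at least $1/2$ and is independent of $(\omega,h)$. Hence
\[
\tfrac12\Pb(|L-s|\le u\mid\F_r)\le\Pb(|L'-s|\le u+S_r+2\E S_r\mid\F_r)\le2(u+\Sigma_r)Q.
\]
The left side of \eqref{eqCond2} is at most $\Pb(|L-s|\le S_r+S_r')$. Condition on $S_r'$ and apply \eqref{eqCond1}.
\end{proof}

Next we show that the fluctuations diverge whenever the slope is nonzero. The proof combines the monotone coupling of Bates and Chatterjee \cite{BC20} with a counting argument in the spirit of Elboim \cite{El24}.

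\begin{prop}\label{PropAnti}
Let $a<0$. As $N\to\infty$, $Q\to0$ uniformly over boundary conditions of depth at least $N$ with $p\le a$ on $A$. By symmetry, the same holds if $p\ge b>0$ on $A$.
\end{prop}
\begin{proof}
Fix $a'\in(a,0)$. The maximum of $\gamma$ over $\{p\le a'\}$ is strictly smaller than $\max\gamma$, which is at most $\operatorname{ess\,sup}\omega_0$. We can therefore choose
\[
\max_{\{p\le a'\}}\gamma<M_1<M_2<M_3<\operatorname{ess\,sup}\omega_0.
\]
Let $\Omega_N$ be the event that $R_{a,a'}<\sqrt N$ and that $T(y)\le M_1|y|$ whenever $|y|\ge\sqrt N$ and $p(y)\le a'$. By Lemma~\ref{LemFinite} and (F1), $\Pb(\Omega_N)\to1$.

Let $(\pi_j)$ be a maximizing path for $L$, and put $n(r)=\#\{j<r:\omega_{\pi_j}\le M_2\}$. On $\Omega_N$ we have $T(\pi_r)\le M_1r$ for $\sqrt N\le r\le N$, and so $n(r)\ge(1-M_1/M_2)r$. Thus, for large $N$,
\begin{equation}\label{eqLow}
\sum_{j<N}\frac{\Id\{\omega_{\pi_j}\le M_2\}}{j+1}\ge\sum_{r=1}^N\frac{n(r)}{r(r+1)}\ge c\ln N.
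\end{equation}

Fix $m\ge1$. For $v\in\Z^2_+$ with $|v|<N$, put $\e_v=(2m(|v|+1)\sqrt{\ln N})^{-1}$. Start from $\omega^{(0)}=\omega$. To obtain $\omega^{(l+1)}$ from $\omega^{(l)}$, select each such $v$ independently with probability $\e_v$, and replace its weight by the maximum of that weight and a fresh copy of $\omega_0$.

In quantile coordinates, $\omega^{(l)}_v$ has distribution function $u(1-\e_v+\e_vu)^l$ on $[0,1]$. So for $l\le m$ its density with respect to the law of $\omega_0$ lies in $[1-m\e_v,1+m\e_v]$. For $N\geq3$ we have $m\e_v\le1/2$ and $\sum_v(m\e_v)^2\le1/2$. Write $P_l$ for the law of $(\omega^{(l)},h)$. Both $\int(\dx P_l/\dx P_0)^2\dx P_0$ and $\int(\dx P_0/\dx P_l)^2\dx P_l$ are at most $\prod_v(1+2(m\e_v)^2)\le3$. By Cauchy--Schwarz, every event $\mathcal A$ satisfies
\begin{equation}\label{eqCS}
P_0(\mathcal A)^2\le3P_l(\mathcal A),\qquad P_l(\mathcal A)^2\le3P_0(\mathcal A).
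\end{equation}

Let $L^{(l)}$ be the passage time in $\omega^{(l)}$. By \eqref{eqCS}, $\omega^{(l)}\in\Omega_N$ with probability tending to one. Condition on such a configuration and on $h$, and fix a maximizing path. Count the sites on it whose weight is raised in the next step from at most $M_2$ to at least $M_3$. This count is a sum of independent Bernoulli variables, and by \eqref{eqLow} its mean is at least $c\sqrt{\ln N}/m$. Hence $\Pb(L^{(l+1)}-L^{(l)}\le1)\to0$, uniformly in the boundary condition.

Let $I$ be a closed interval of length one. Since $L^{(l)}$ is nondecreasing in $l$,
\[
\#\{0\le l\le m:L^{(l)}\in I\}\le1+\#\{0\le l<m:L^{(l+1)}-L^{(l)}\le1\}.
\]
Taking expectations and using \eqref{eqCS} gives $\frac{m+1}3\Pb(L\in I)^2\le1+o(1)$. As $m$ is arbitrary, the claim follows.
\end{proof}

\begin{prop}\label{PropPair}
Let $a<b$. As $N\to\infty$, $\sup|H|\to0$ uniformly over $(a,b)$-separated pairs whose depths are at least $N$.
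\end{prop}
\begin{proof}
Put $\bar p=(a+b)/2$ and $R=\max\{R_{a,\bar p},R_{\bar p,b}\}$, and fix $r$. Define $\tilde L_1$ like $L_1$, but allow only paths whose points of level greater than $r$ satisfy $p<\bar p$. Define $\tilde L_2$ in the same way with $p>\bar p$. (An empty maximum is $-\infty$.) Then $\tilde L_i=L_i$ on $\{R\le r\}$, and $\tilde L_1,\tilde L_2$ are independent given $\F_r$.

Let $\tilde f_i=\Id\{\tilde L_i\le s_i\}$. For each of $i=1,2$,
\[
|\Cov(\tilde f_1,\tilde f_2)|=\big|\Cov\big(\E[\tilde f_1|\F_r],\E[\tilde f_2|\F_r]\big)\big|\le\E\big|\E[\tilde f_i|\F_r]-\E\tilde f_i\big|.
\]
Returning to $L_i$ on both sides and using \eqref{eqCond2}, we get
\[
\sup|H|\le5\,\Pb(R>r)+C(1+r)^2\min\{Q_1,Q_2\}.
\]
Since $a<b$, we have $a<0$ or $b>0$. So $\min\{Q_1,Q_2\}\to0$ by Proposition~\ref{PropAnti}. Finally let $r\to\infty$ and use Lemma~\ref{LemFinite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
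We first recall an inequality of Lebowitz and Newman, see \cite{Ne80}. The functions $u_i=\Pb(L_i\le s_i\mid\omega)$ are nonincreasing in $\omega$. So are $\prod_{i<j}u_i$ and $\sum_{i<j}u_i-\prod_{i<j}u_i$, for each $j$. Harris' inequality gives $0\le\Cov(\prod_{i<j}u_i,u_j)\le\sum_{i<j}\Cov(u_i,u_j)$. The $L_i$ are independent given $\omega$, so by induction
\begin{equation}\label{eqNewman}
0\le\Pb\Big(\bigcap_i\{L_i\le s_i\}\Big)-\prod_i\Pb(L_i\le s_i)\le\sum_{1\le i<j\le k}\Cov\big(\Id\{L_i\le s_i\},\Id\{L_j\le s_j\}\big).
\end{equation}
In particular $H\ge0$.

Now let $\delta=\frac13\min_{i\ne j}|p_i-p_j|$, and replace $A_i$ by $A_i\cap\{|p-p_i|\le\delta\}$. By Assumption~\ref{AssA}, the probability that this changes $L_i$ tends to zero. After the replacement every pair is separated, and Proposition~\ref{PropPair} applies to each term on the right of \eqref{eqNewman}.
\end{proof}

\section{Results on LPP with general weights}\label{sectLPP}

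From now on $\omega_0$ has all moments, except in the first assertion of Corollary~\ref{CorGeneral}.

\subsection{Deviation results}

Put
\[
D_n=\max\{|T(u,x)-g(x-u)|:0\le u\le x,\ |x|\le n\}.
\]
This variable is $\F_n$-measurable and nondecreasing in $n$. We need only a crude bound on it, of the type proved by Kesten \cite{Ke93} and Alexander \cite{Al97} for first passage percolation.

\begin{lem}\label{LemDev}
For every $q\geq1$ and $n\geq1$, $\|D_n\|_q\le C_qn^{0.7}$. In particular, $\Pb(D_n>n^{3/4})=\Or(n^{-\infty})$.
\end{lem}
\begin{proof}
Reveal the weights level by level. The martingale increments of $T(u,x)$ are bounded by $W_j+\E W_j$, where $W_j$ is the largest weight on level $j<n$ of $\Z^2_+$. We have $\|W_j\|_q\le C_qn^{0.01}$, so Burkholder's inequality gives $\|T(u,x)-\E T(u,x)\|_q\le C_qn^{0.51}$. There are $\Or(n^4)$ pairs $(u,x)$ and $q$ is arbitrary. Hence
\begin{equation}\label{eqConc}
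\Big\|\max_{0\le u\le x,\,|x|\le n}|T(u,x)-\E T(u,x)|\Big\|_q\le C_qn^{0.52}.
\end{equation}
By superadditivity $\E T(x)\le g(x)$, so it remains to bound $\E T(x)$ from below.

Fix an integer $m\geq1$. Let $\hat T$ be the least concave majorant of $y\mapsto\E T(y)$ on the segment $\{y\in\R^2_+:|y|=m\}$. We claim that, at every rational point $z$ of this segment,
\begin{equation}\label{eqHull}
g(z)\le\hat T(z)+Cm^{0.52}.
\end{equation}
Let $V_{i,j}$ be the maximum of $|T(u,x)-\E T(u,x)|$ over $u\le x$ with $|u|=im$, $|x|=(i+1)m$ and $jm\le u\cdot e_1<(j+1)m$. These variables are identically distributed, and $\|V_{0,0}\|_4\le Cm^{0.52}$ by \eqref{eqConc} and translation invariance. Those with $j$ even are independent, and so are those with $j$ odd. Suppose that $Nz\in\Z^2$, and cut a geodesic from $0$ to $Nz$ at the levels $im$. By concavity of $\hat T$,
\[
T(Nz)\le N\hat T(z)+\max\sum_{i<N}V_{i,j_i},
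\]
where the maximum is over sequences with $j_0=0$ and $j_{i+1}-j_i\in\{0,1\}$.

For i.i.d.\ weights $V\ge0$, the largest weight of an up-right path of $N$ steps from the origin is a.s.\ at most $CN\int_0^\infty\Pb(V>s)^{1/2}\dx s+o(N)$, with $C$ universal \cite[Lemma 3.5]{Ma04}. The integral is at most $2\|V\|_4$. We apply this to even and to odd $j$ separately, completing each family to an i.i.d.\ field. Dividing by $N$ and letting $N\to\infty$ gives \eqref{eqHull}.

Now let $0<|x|\le n$ and $z=mx/|x|$. There are lattice points $y,y'$ of level $m$ and $\lambda\in[0,1]$ with
\[
z=\lambda y+(1-\lambda)y',\qquad\hat T(z)=\lambda\E T(y)+(1-\lambda)\E T(y').
\]
The sum of $\lfloor\lambda|x|/m\rfloor$ copies of $y$ and $\lfloor(1-\lambda)|x|/m\rfloor$ copies of $y'$ is at most $x$. By superadditivity and nonnegativity of the weights,
\[
\E T(x)\ge\frac{|x|}m\hat T(z)-Cm\ge g(x)-Cnm^{-0.48}-Cm.
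\]
Take $m=\lceil n^{0.7}\rceil$.
\end{proof}

A geodesic whose slope changes between two nearby scales forces a large deviation. For $a<b$ put
\[
\eta(a,b)=\frac{b-a}3\,\mathrm{Leb}\Big\{\theta:\frac{2a+b}3\le p(\theta)\le\frac{a+2b}3\Big\}.
\]
This number is positive because $p$ is continuous.

\begin{lem}\label{LemGap}
If $y\neq0$ lies on a geodesic from $0$ to $x$ and \eqref{eqWrong} holds, then $3D_{|x|}\ge\eta(a,b)|y|$.
\end{lem}
\begin{proof}
The point $x$ is not on an axis, since otherwise $p(y)=p(x)$. Let $\ell$ be the linear form tangent to $g$ at $x$, so that $\ell\ge g$ and $\ell(x)=g(x)$. As $T(x)=T(y)+T(y,x)$,
\[
3D_{|x|}\ge g(x)-g(y)-g(x-y)\ge\ell(y)-g(y)=|y|\int_{\theta(x)}^{\theta(y)}(p(\theta)-p(x))\,\dx\theta\ge\eta(a,b)|y|.\qedhere
\]
\end{proof}

\subsection{No-crossing results}

\begin{prop}\label{PropTail}
For all $a<b$, $\Pb(R_{a,b}\ge r)=\Or(r^{-\infty})$.
\end{prop}

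Newman's straightness argument \cite{Ne95} would iterate Lemma~\ref{LemGap} over infinitely many scales, which requires quantitative information on $g$. We instead first obtain a small power of decay by averaging increments, a device used in \cite{GM05,Ho05,DH14}. Finitely many applications of Lemma~\ref{LemGap} then improve it to any given power.

Fix $\bar p\in\R$. For $u\in\Z^2$ with $|u|\le n$, consider the tilted point-to-line problem
\[
Z_n(u)=\max_{x\ge u,\,|x|=n}\{T(u,x)+\bar p\,(x-u)\cdot e_1\}.
\]
Let $\mathcal W_n(\delta,r)$ be the event that some maximizing path for $Z_n(0)$ contains a point $y$ with $|y|=r$ and $|p(y)-\bar p|\ge\delta$. Put
\[
w(\delta,r)=\limsup_{M\to\infty}\frac1M\sum_{n=r}^M\Pb(\mathcal W_n(\delta,r)).
\]

\begin{lem}\label{LemApriori}
For every $\delta>0$, $w(\delta,r)=\Or(r^{-0.3})$.
\end{lem}
\begin{proof}
We treat the points with $p(y)\ge\bar p+\delta$. The others are handled by reflection in the diagonal, which changes the signs of $p$ and $\bar p$. Let
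\[
\Lambda=\max_\theta\{\gamma(\theta)+\bar p\theta\},\qquad d(\theta)=\Lambda-\gamma(\theta)-\bar p\theta.
\]
The function $d$ is convex and nonnegative, with $d'=p-\bar p$. Let $\theta_0$ be a zero of $d$, and let $\theta_1>\theta_0$ be the smallest direction with $p(\theta_1)=\bar p+\delta$. Put $l_0=\lfloor\theta_0r\rfloor$ and $j=\lfloor(\theta_1-\theta_0)r/2\rfloor$.

Write $m_n=\E Z_n(0)$. By Lemma~\ref{LemDev}, $m_n/n\to\Lambda$. By telescoping, the Ces\`aro limit in $n$ of $m_n-m_{n-r}$ is $r\Lambda$.

For $l\in\Z$ let $\phi(l)=Z_n((l,r-l))$, which has mean $m_{n-r}$. Decomposing paths at level $r$, we see that $Z_n((i,-i))$ differs from
\[
r\Lambda+\max_{0\le l\le r}\{\phi(i+l)-r\,d(l/r)\}
\]
by at most a translate of $D_r$. The variables
\[
U_i=\max_{0\le l\le r}\{\phi(i+l)-r\,d(l/r)\}-\phi(i+l_0)+r\,d(l_0/r)
\]
are nonnegative, and they therefore satisfy
\begin{equation}\label{eqU}
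\E U_i\le m_n-m_{n-r}-r\Lambda+\E D_r+C.
\end{equation}

Suppose that a maximizing path for $Z_n(0)$ passes through $(l,r-l)$ with $l\ge\theta_1r$. Comparison with paths through $(l_0,r-l_0)$ gives
\[
\phi(l)-\phi(l_0)\ge r\,d(l/r)-r\,d(l_0/r)-2D_r.
\]
On the other hand, by the definitions of $U_j$ and $U_0$,
\begin{align*}
\phi(l)-\phi(j+l_0)&\le r\,d((l-j)/r)-r\,d(l_0/r)+U_j,\\
\phi(j+l_0)-\phi(l_0)&\le r\,d((j+l_0)/r)-r\,d(l_0/r)+U_0.
\end{align*}
Combining the three inequalities, we obtain
\[
\frac{U_0+U_j+2D_r}r\ge d\Big(\frac lr\Big)-d\Big(\frac{l-j}r\Big)-d\Big(\frac{j+l_0}r\Big)+d\Big(\frac{l_0}r\Big).
\]
By convexity, the first two terms on the right sum to at least $d(\theta_1)-d(\theta_1-j/r)$. The resulting lower bound does not depend on $l$, and as $r\to\infty$ it tends to
\[
d(\theta_1)-2d\big(\tfrac{\theta_0+\theta_1}2\big)+d(\theta_0).
\]
This is positive, because $d'(\theta_0)\ne d'(\theta_1)$. Thus $U_0+U_j+2D_r\ge cr$ for large $r$. Apply Markov's inequality, average over $n$ using \eqref{eqU}, and use $\E D_r\le Cr^{0.7}$.
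\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropTail}]
Let $r'=\lceil r^{5/4}\rceil$ and $n\ge r'$. On $\mathcal W_n(\delta,r)\setminus\mathcal W_n(\delta/2,r')$, Lemma~\ref{LemGap} gives $D_{r'}\ge c_\delta r$. For large $r$ this exceeds $(r')^{3/4}$. By Lemma~\ref{LemDev},
\[
w(\delta,r)\le w(\delta/2,r')+\Or(r^{-\infty}).
\]
So if $w(\delta,r)=\Or(r^{-\beta})$ for every $\delta>0$, the same holds with $5\beta/4$ in place of $\beta$. Starting from Lemma~\ref{LemApriori}, we conclude that $w(\delta,r)=\Or(r^{-\infty})$ for every $\delta>0$.

Now take $\bar p=(a+b)/2$ and $\delta=(b-a)/2$. Suppose that a geodesic $\pi$ from $0$ to $x$ passes through $y$, where \eqref{eqWrong} holds and $r\le|y|\le|x|\le N$. We claim that for every $n\ge N$ one of the events $\mathcal W_n(\delta,l)$, $r\le l\le N$, occurs.

If none does, a maximizing path $\Gamma$ for $Z_n(0)$ satisfies $a<p<b$ at these levels. It then meets $\pi$ between $y$ and $x$. Following $\pi$ up to the meeting point and $\Gamma$ afterwards gives a maximizing path through $y$. So $\mathcal W_n(\delta,|y|)$ occurs, a contradiction.

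Averaging over $n$ and then letting $N\to\infty$ yields $\Pb(R_{a,b}\ge r)\le\sum_{l\ge r}w(\delta,l)$.
\end{proof}

\subsection{Verification of Assumptions~\ref{AssA} and~\ref{AssB}}

\begin{proof}[Proof of Corollary~\ref{CorGeneral}]
Since $\gamma$ has infinite derivatives at $0$ and $1$, the form $\ell_\pm$ touches $g$ only in the open quadrant. It does so on a set of directions $I_\pm=\{p=p_\pm\}$, for some $p_\pm\in\R$. Two tangent lines of $\gamma$ with equal slopes coincide, whereas $\ell_+\ne\ell_-$. Hence $p_+\ne p_-$.

The ratio $\ell_+/\ell_-$ is strictly decreasing in $\theta$. It is smaller than one on $I_+$ and larger than one on $I_-$. So $\zeta$ lies in the open quadrant, with $I_+$ strictly to its right and $I_-$ strictly to its left.

The sets $A_\pm/t$ converge in Hausdorff distance to the segments
\[
\{x\in\R^2_+:\ell_\pm(x)=1,\ \pm(\theta(x)-\theta(\zeta))\ge0\}.
\]
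On these segments $g\le1$, with equality exactly in the directions $I_\pm$. Therefore $\max_{A_\pm}g=t+o(t)$, while for large $t$ we have $g\le(1-c_\delta)t$ on $A_\pm\cap\{|p-p_\pm|>\delta\}$. Now \eqref{eqAssA} follows from (F1). If all moments are finite, Lemma~\ref{LemDev} shows that the probability in \eqref{eqAssA} is $\Or(t^{-\infty})$. The rest of Assumption~\ref{AssB} is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorTASEP}]
Here $g(u,v)=(\sqrt u+\sqrt v)^2$, so $\ell_\pm(u,v)=\frac u{1-\rho_\pm}+\frac v{\rho_\pm}$ and $\zeta=((1-\rho_+)(1-\rho_-),\rho_+\rho_-)$. By the preceding argument, $L_\pm$ agrees with probability tending to one with the passage time for the initial condition of constant density $\rho_\pm$ on all of $\Z$. For the latter, the probability of being at most $t+st^{1/3}$ tends to $G_\pm(s)$. This is the theorem of Ferrari and Occelli \cite{FO18}, see also \cite[Theorem 2.2]{Ne18}. As $F_1$ is positive and smooth, Theorem~\ref{ThmCorr}(c) and (d) give the result.
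\end{proof}

\section{Proof of Theorem~\ref{ThmRate} and Theorem~\ref{ThmCorr}(a)--(c)}\label{sectRate}

\subsection{A covariance formula}

Enumerate $\Z^2_+$ by increasing level, and let $\G_v$ be generated by the weights up to and including $v$. Let $\omega^v$ be obtained from $\omega$ by replacing $\omega_v$ with an independent copy $\omega_v'$. Write $X^v$ for a quantity $X$ evaluated in $\omega^v$, and put
\[
\xi_v=|\omega_v-\omega_v'|,\qquad\F_r^v=\sigma(\F_r,\omega_v'),\qquad\Delta_vX=\E[X-X^v\mid\G_v].
\]
The $\Delta_vX$ are the martingale increments of $\E[X|\omega]$. If $f_i$ is a square integrable function of $L_i$, then $f_1$ and $f_2$ are independent given $\omega$. Hence
\begin{equation}\label{eqCov}
\Cov(f_1,f_2)=\sum_v\E[\Delta_vf_1\,\Delta_vf_2].
\end{equation}

Consider an $(a,b)$-separated pair, and let $\bar p$ and $R$ be as in the proof of Proposition~\ref{PropPair}. Call $v\ne0$ \emph{foreign} to $L_1$ if $p(v)\ge\bar p$, and foreign to $L_2$ if $p(v)\le\bar p$. Every $v\ne0$ is foreign to at least one of them.

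If $L_i\ne L_i^v$, then $v$ lies on a maximizing path in $\omega$ or in $\omega^v$. For foreign $v$ this forces $\max\{R,R^v\}\ge|v|$. By Proposition~\ref{PropTail}, for every $K$,
\begin{equation}\label{eqForeign}
\Pb(L_i\ne L_i^v)\le C_K(1+|v|)^{-K}\quad\text{if $v$ is foreign to $L_i$.}
\end{equation}
Since $|L_i-L_i^v|\le\xi_v$, it follows that
\begin{equation}\label{eqDom}
\|L_i-L_i^v\|_2\le\begin{cases}C&\text{for all }v,\\ C_K(1+|v|)^{-K}&\text{if $v$ is foreign to $L_i$.}\end{cases}
\end{equation}
None of these constants depends on the boundary conditions.

\subsection{Proof of Theorem~\ref{ThmRate}}

\emph{Lower bounds.} Write $L_i=\omega_0+L_i^\circ$, where $(L_1^\circ,L_2^\circ)$ is independent of $\omega_0$. Harris' inequality gives $\Cov(L_1^\circ,L_2^\circ)\ge0$, so $\Cov(L_1,L_2)\ge\Var\omega_0$.

Let $F_i^\circ$ be the distribution function of $L_i^\circ$. Choose $u<u'$ such that $c_0=\Pb(\omega_0\le u)\Pb(\omega_0\ge u')>0$. Apply Harris' inequality conditionally on $\omega_0$, and then write the covariance with two independent copies of $\omega_0$. This gives
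\[
H(s_1,s_2)\ge\Cov\big(F^\circ_1(s_1-\omega_0),F^\circ_2(s_2-\omega_0)\big)\ge c_0\prod_{i=1}^2\Pb(s_i-u'<L_i^\circ\le s_i-u).
\]
A unit interval is covered by a bounded number of intervals of length $u'-u$. Also, adding the independent variable $\omega_0$ does not increase the concentration function. So the supremum over $s_i$ of the $i$-th factor is at least $cQ_i$.

\medskip
\emph{Upper bounds.} The equality in \eqref{eqL1} is Hoeffding's identity, and the upper bound there follows from \eqref{eqCov} and \eqref{eqDom}.

For \eqref{eqSup}, let $f_i=\Id\{L_i\le s_i\}$. Then
\[
|f_i-f_i^v|\le\Id\{L_i\ne L_i^v\}\,\Id\{|L_i-s_i|\le\xi_v\}.
\]
Let $r\ge|v|$ and $\mathcal A\in\F_r^v$. Conditioning first on $\F_r^v$ and using \eqref{eqCond1}, we get
\begin{equation}\label{eqLocal}
\begin{aligned}
\big\|\Pb\big(\mathcal A\cap\{|L_i-s_i|\le\xi_v\}\mid\G_v\big)\big\|_2&\le4Q_i\|\Id_{\mathcal A}(\xi_v+\Sigma_r)\|_2\\
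&\le C(1+r)^2\,\Pb(\mathcal A)^{1/4}Q_i.
\end{aligned}
\end{equation}
In particular $\|\Delta_vf_i\|_2\le C(1+|v|)^2Q_i$ for every $v$. For foreign $v$ we also have $\|\Delta_vf_i\|_2\le C_K(1+|v|)^{-K}$, by \eqref{eqForeign}. Taking a weighted geometric mean of the two bounds yields
\[
\|\Delta_vf_1\|_2\|\Delta_vf_2\|_2\le C_K(Q_1Q_2)^{1-\e}(1+|v|)^{4-K\e}.
\]
For large $K$ this is summable over $v$, which proves \eqref{eqSup}.

\medskip
\emph{The case $\e=0$.} Assume \eqref{eqLogH}. It suffices to show that $\|\Delta_vf_i\|_2\le C_KQ_i|v|^{-K}$ for foreign $v$ of large level. We take $i=1$, the other case being symmetric. Put
\[
a_j=a+\frac{\bar p-a}{j+1},\qquad r_0=|v|,\qquad r_{j+1}=\lceil r_j^{5/4}\rceil.
\]
By \eqref{eqLogH}, $\eta(a_{j+1},a_j)\ge\exp(-C(j+1)^{2/\alpha})$, whereas $r_j\ge|v|^{(5/4)^j}$. Hence, once $|v|$ is large, $\eta(a_{j+1},a_j)r_j>3r_{j+1}^{3/4}$ for all $j\ge0$.

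Suppose that $v$ lies on a geodesic from $0$ to some $x\in A_1$. Let $y_j$ be its point of level $\min\{r_j,|x|\}$. We have $p(y_0)\ge a_0$ and $p(x)\le a$, so there is a first $j$ with $p(y_{j+1})<a_{j+1}$. For this $j$ we have $p(y_j)\ge a_j$, hence $y_j\neq x$ and $|y_j|=r_j$. Lemma~\ref{LemGap} then gives $D_{r_{j+1}}>r_{j+1}^{3/4}$. Consequently
\[
\{L_1\ne L_1^v\}\subset\bigcup_{r\ge|v|}\mathcal A_r,\qquad\mathcal A_r=\big\{\max\{D_r,D_r^v\}>r^{3/4}\big\}\in\F_r^v.
\]
Sum \eqref{eqLocal} over these events and use Lemma~\ref{LemDev}.\qed

\subsection{Proof of Theorem~\ref{ThmCorr}(a)--(c)}

Assume $p_1<p_2$, and put $\delta_0=(p_2-p_1)/3$. Replace $A_i$ by $A_i\cap\{|p-p_i|\le\delta_0\}$. This changes $L_i$ with probability $\Or(t^{-\infty})$. Fourth moments are polynomially bounded, so the covariance also changes by $\Or(t^{-\infty})$. We may therefore assume that the pair is $(p_1+\delta_0,p_2-\delta_0)$-separated.

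\medskip
\emph{The effect of a single weight.} Fix $v$. If $y$ dominates all points of $\Z^2_+$ of level $|v|+1$, then
\[
T^v(y)-T(y)=\max_{z\geq0,\,|z|=|v|+1}\{T^v(z)+T(z,y)-T(0,y)\}.
\]
By (F4), as $|y|\to\infty$ and $p(y)\to p_i$, the difference $T(y)-T^v(y)$ converges a.s.\ to
\[
Y_{v,i}=\min_{z\geq0,\,|z|=|v|+1}\{B^{p_i}(0,z)-T^v(z)\}.
\]
We shall show that the theorem holds with
\begin{equation}\label{eqKappa}
\kappa=\sum_{v\in\Z^2_+}\E\big[\,\E[Y_{v,1}|\G_v]\;\E[Y_{v,2}|\G_v]\,\big].
\end{equation}

Let $r=\lfloor t^\beta\rfloor$, with $\beta>0$ so small that $r$ is less than both depths for large $t$. In (b) and (c) we also require $3\beta<\chi$. For $|v|<r$ and $0<\delta\le\delta_0$, let $Y^-_{v,i}$ and $Y^+_{v,i}$ be the minimum and the maximum of $T(y)-T^v(y)$ over
\[
\{y\in\Z^2_+:|y|=r,\ |p(y)-p_i|\le\delta\}.
\]
These variables are $\F_r^v$-measurable and bounded by $\xi_v$ in absolute value. They satisfy the bounds \eqref{eqDom}, for the same reason as $L_i-L_i^v$. The convergence in (F4) holds along all sequences simultaneously, so dominated convergence gives, for fixed $v$,
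\begin{equation}\label{eqYconv}
\lim_{\delta\to0}\limsup_{t\to\infty}\|Y^\pm_{v,i}-Y_{v,i}\|_2=0.
\end{equation}

Outside an event of probability $\Or(t^{-\infty})$, all maximizing paths for $L_i$ and for $L_i^v$ end in $\{|p-p_i|\le\delta/2\}$ and cross level $r$ in $\{|p-p_i|\le\delta\}$. This follows from Assumption~\ref{AssB} and Proposition~\ref{PropTail}, and it is uniform in $v$. The two configurations agree from level $r$ on. So outside that event
\begin{equation}\label{eqSandwich}
Y^-_{v,i}\le L_i-L_i^v\le Y^+_{v,i}.
\end{equation}

\medskip
\emph{Proof of (a).} By \eqref{eqYconv} and \eqref{eqSandwich}, $L_i-L_i^v\to Y_{v,i}$ in $L^2$ for each $v$. By \eqref{eqDom} we may pass to the limit term by term in \eqref{eqCov}, with $f_i=L_i$. The limit is \eqref{eqKappa}, and the bounds on $\kappa$ follow from \eqref{eqL1}.

\medskip
\emph{Proof of (b).} Let $\varphi_1,\varphi_2$ be smooth functions with compactly supported derivatives, and put $f_i=\varphi_i(X_i)$. Then $t^\chi|f_i-f_i^v|\le C|L_i-L_i^v|$, and
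\[
t^\chi(f_i-f_i^v)=\varphi_i'(X_i)(L_i-L_i^v)+\Or(t^{-\chi}\xi_v^2).
\]
Resampling the weights that generate $\F_r$ moves $X_i$ by at most $(S_r+S_r')t^{-\chi}$, which tends to zero in $L^2$. Therefore $\E[\varphi_i'(X_i)|\F_r^v]\to\int\varphi_i'\,\dx G_i$ in probability, and these variables are bounded.

Replace $L_i-L_i^v$ by $Y^+_{v,i}$ and condition on $\F_r^v$. Letting $t\to\infty$ and then $\delta\to0$, we obtain
\[
t^\chi\Delta_vf_i\to\E[Y_{v,i}|\G_v]\int\varphi_i'\,\dx G_i\quad\text{in }L^2.
\]
By Hoeffding's identity, \eqref{eqCov} and \eqref{eqDom},
\[
t^{2\chi}\iint\varphi_1'(s_1)\varphi_2'(s_2)H_t\,\dx s_1\dx s_2=t^{2\chi}\Cov(f_1,f_2)\to\kappa\int\varphi_1'\,\dx G_1\int\varphi_2'\,\dx G_2.
\]
The measures $t^{2\chi}H_t\,\dx s_1\dx s_2$ are nonnegative, and their total masses $\Cov(L_1,L_2)$ tend to $\kappa$. This proves weak convergence.

\medskip
\emph{Proof of (c).} We first prove a conditional local limit theorem. Fix the values of the weights that generate $\F_r$, subject to $S_r\le r^3$. Let $\Phi$ be the resulting conditional distribution function of $X_i$. The variable $X_i$ is a convex function of a random vector with log-concave density. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pr73}, so $\ln\Phi$ is concave.

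Since $r^3=o(t^\chi)$, the resampling argument in (b) shows that $\Phi\to G_i$ at all continuity points, uniformly in the fixed values. Choose a small $\epsilon>0$ such that $s_i\pm\epsilon$ and $s_i\pm2\epsilon$ are continuity points at which $G_i$ is positive. Every difference quotient of $\ln\Phi$ within $[s_i-\epsilon,s_i+\epsilon]$ lies between the quotients over $[s_i+\epsilon,s_i+2\epsilon]$ and over $[s_i-2\epsilon,s_i-\epsilon]$. As $t\to\infty$ and then $\epsilon\to0$, both of these tend to $G_i'(s_i)/G_i(s_i)$. Hence
\begin{equation}\label{eqLLT}
t^\chi\big(\Phi(s_i+ut^{-\chi})-\Phi(s_i)\big)=(G_i'(s_i)+o(1))\,u,
\end{equation}
uniformly in $|u|\le r^3$ and in the fixed values.

Now let $f_i=\Id\{X_i\le s_i\}$, so that $f_i^v=\Id\{X_i\le s_i+(L_i-L_i^v)t^{-\chi}\}$. The events $\{S_r>r^3\}$ and $\{\xi_v>r^3\}$ have probability $\Or(t^{-\infty})$. Combining \eqref{eqSandwich} with \eqref{eqLLT}, we find
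\[
G_i'(s_i)Y^-_{v,i}-o(1)|Y^-_{v,i}|\le t^\chi\,\E[f_i^v-f_i\mid\F_r^v]\le G_i'(s_i)Y^+_{v,i}+o(1)|Y^+_{v,i}|.
\]
This holds uniformly in $|v|<r$, up to errors of $L^2$ norm $\Or(t^{-\infty})$, and the $o(1)$ terms are deterministic.

There are two consequences. By \eqref{eqYconv}, for fixed $v$,
\[
t^\chi\Delta_vf_i\to-G_i'(s_i)\,\E[Y_{v,i}|\G_v]\quad\text{in }L^2.
\]
Taking $\delta=\delta_0$, we also see that $t^\chi\|\Delta_vf_i\|_2$ satisfies the bounds \eqref{eqDom} for $|v|<r$. Finally, by \eqref{eqForeign}, the sites with $|v|\ge r$ contribute $\Or(t^{-\infty})$ to \eqref{eqCov}. Dominated convergence in \eqref{eqCov} completes the proof.\qed

\section{Derivation of the constant for TASEP}\label{sectKappa}

We prove Theorem~\ref{ThmCorr}(d). Let the weights be exponential of mean one, and let $p_1<p_2$, so that $\rho_1>\rho_2$. Since $\kappa$ depends only on the slopes, we may use two point-to-point problems. Choose $x_i=x_i(t)$ of level $\lfloor t\rfloor$ with $p(x_i)\to p_i$, and put $L_i(u)=T(u,x_i)+\omega_{x_i}$. We first express $\kappa$ through Busemann functions.

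\begin{lem}\label{LemBuse}
$\displaystyle\kappa=-\lim_{m,n\to\infty}\Cov\big(B^{p_1}(-ne_1,0),\,B^{p_2}(0,me_1)\big)$.
\end{lem}
\begin{proof}
We claim that for $m,n\ge0$, as $N=m+n\to\infty$,
\begin{equation}\label{eqApart}
\limsup_{t\to\infty}|\Cov(L_1(-ne_1),L_2(me_1))|\to0.
\end{equation}
Translate so that the starting points are $-Ne_1$ and $0$. As in \eqref{eqCov}, the covariance is at most $\sum_{v\in\Z^2_+}\|L_1-L_1^v\|_2\|L_2-L_2^v\|_2$. If $p(v+Ne_1)\ge\bar p$, then $v$ is foreign to $L_1$ as seen from its starting point. Otherwise $|v|\ge cN$ and $p(v)<\bar p$, so $v$ is foreign to $L_2$. In both cases \eqref{eqDom} bounds the term by $C_K(N+|v|)^{-K}$. This proves \eqref{eqApart}.

Next we check uniform integrability of the increments. For large $t$, a geodesic from $0$ to $x_i$ has no point on the vertical axis above level $R'=R_{p_i-2,p_i-1}$. Hence
\[
0\le L_i(0)-L_i(e_1)\le S_{R'},
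\]
and $S_{R'}$ has all moments by Proposition~\ref{PropTail}. The same argument applies at any other fixed starting point. So the horizontal increments of $L_i$ converge in $L^2$ to the limits in (F4), and
\[
\Cov\big(L_1(0)-L_1(-ne_1),\,L_2(0)-L_2(me_1)\big)\to-\Cov\big(B^{p_1}(-ne_1,0),\,B^{p_2}(0,me_1)\big).
\]
Expand the left side into four covariances. One of them tends to $\kappa$ by part (a), and the other three are controlled by \eqref{eqApart}.
\end{proof}

The joint law of the two Busemann functions was found by Fan and Sepp\"al\"ainen \cite[Theorem 3.2]{FS20}. In our orientation it is as follows. Let $\sigma_j$ and $\alpha_j$, $j\in\Z$, be independent exponential variables with rates $\lambda=1-\rho_2$ and $\lambda'=1-\rho_1<\lambda$, respectively. Let
\[
J_j=\max_{i\le j}\bigg\{\sum_{l=i}^j\sigma_l-\sum_{l=i+1}^j\alpha_l\bigg\}
\]
be the sojourn times in the stationary M/M/1 queue with service times $\sigma$ and interarrival times $\alpha$. Then, jointly in $j\in\Z$,
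\[
\big(B^{p_1}(-je_1,(1-j)e_1),\ B^{p_2}(-je_1,(1-j)e_1)\big)\overset d=\big(\alpha_j+J_j-J_{j-1},\ \sigma_j\big).
\]
Since $\alpha$ and $\sigma$ are independent, Lemma~\ref{LemBuse} becomes
\begin{equation}\label{eqQueue}
\kappa=\lim_{m,n\to\infty}\sum_{j=1-m}^0\Cov(\sigma_j,\,J_0-J_n).
\end{equation}

Let $i^*$ be the a.s.\ unique maximizing index in $J_0$. For Lipschitz $f$, integration by parts gives $\Cov(\sigma_j,f(\sigma_j))=\lambda^{-1}\E[\sigma_jf'(\sigma_j)]$. We apply this conditionally on all the other variables. For $j\le0$ it gives $\Cov(\sigma_j,J_0)=\lambda^{-1}\E[\sigma_j\Id\{i^*\le j\}]\ge0$.

Let $J_0(u)$ be the sojourn time when all service times are multiplied by $u$. It is convex in $u$, with derivative $\sum_{j=i^*}^0\sigma_j$ at $u=1$. For $u$ near $1$ its mean is $(\lambda/u-\lambda')^{-1}$, by the classical formula for the M/M/1 queue. Convexity allows us to differentiate under the expectation, so
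\[
\sum_{j\le0}\Cov(\sigma_j,J_0)=\frac1\lambda\,\frac{\dx}{\dx u}\Big(\frac\lambda u-\lambda'\Big)^{-1}\bigg|_{u=1}=\frac1{(\lambda-\lambda')^2}.
\]
By stationarity $\Cov(\sigma_j,J_n)=\Cov(\sigma_{j-n},J_0)$. So the contribution of $J_n$ to \eqref{eqQueue} is bounded by a tail of this convergent series. We conclude that $\kappa=(\lambda-\lambda')^{-2}=(\rho_1-\rho_2)^{-2}$.\qed

\end{document}
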